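\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{probl}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}\def\NN{\mathbb N}\def\EE{\mathbb E}
\def\cL{\mathcal L}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cO{\mathcal O}\def\cG{\mathcal G}\def\cI{\mathcal I}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\title{The moment problem for random objects in a category under optimal growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moment problem, random group, diamond category, modular lattice, quasi-analyticity.}

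\begin{document}

\begin{abstract}
We study when a family of numbers $M_G$ gives the expected numbers of epimorphisms from a random group, ring or, more generally, object of a diamond category onto the objects $G$. Sawin and Wood solved this problem when a M\"obius series converges absolutely after the insertion of a factor $Z(\pi)^3$, and left open whether this factor is needed. We show that their existence criterion is false without it, and we determine exactly which regular weights can replace it: $\exp((\log Z)^\gamma)$ can if and only if $\gamma\geq 1/2$. For uniqueness and robustness the series need not converge at all. We prove both under a condition of Stieltjes type, which is again optimal, and in this whole range we characterize existence by positive semi-definiteness and give a formula for the measure.
\end{abstract}
\maketitle

\section*{Introduction}

The classical moment problem consists in deciding whether given numbers are the power moments of a measure, and whether they determine it. For a random group $X$ the powers are replaced by the numbers $|\Epi(X,G)|$ of surjections onto fixed finite groups $G$. This version of the problem is a basic tool for identifying the distribution of Selmer groups, class groups and sandpile groups, see e.g. \cite{HB}, \cite{EVW}, \cite{W17} and the survey \cite{W22}. Its general theory is due to Sawin and Wood \cite{SW}. They work in \emph{diamond categories}, which include finite groups, finite modules, finite commutative rings and finite graphs.

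Three questions arise for a putative moment family $M=(M_G)_G$:
\begin{enumerate}
\item[I.] \emph{existence} of a measure with moments $M$;
\item[II.] \emph{uniqueness} of this measure;
\item[III.] \emph{robustness}, i.e. convergence of any sequence of measures whose moments tend to $M$.
\end{enumerate}
M\"obius inversion in the lattices of quotients suggests a series $v_F$ for the mass of an object $F$. In \cite{SW} all three questions are answered, with the existence criterion ``$v_F\geq0$ for all $F$'', when $M$ is \emph{well-behaved}. This means that the series converge absolutely even after the term of each epimorphism $\pi$ is multiplied by $Z(\pi)^3=8^{\omega(\pi)}$, where $\omega(\pi)$ is the number of irreducible factors of a lattice attached to $\pi$. Whether this factor is necessary is left open in \cite[Remark 1.9]{SW}.

In this article we answer that question and find the optimal dependence on $\omega$ for each of I--III. There are two different thresholds. Let $S_j(F)$ be the sum of the absolute values of the terms with $\omega(\pi)=j$, normalized as in \eqref{Sj}.
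\begin{itemize}
\item For a regular weight $w$, the bound $\sum_jw(1+j)S_j(F)<\infty$ makes the criterion ``$v_F\geq 0$'' valid in all diamond categories if and only if $\int_1^\infty t^{-3/2}\log w(t)\,dt=\infty$.
\item For a regular sequence $(\tau_n)$, the bound $\sum_{j\leq n}S_j(F)=O_F(\tau_n)$ gives uniqueness and robustness in all diamond categories if and only if $\sum_n(n^n\tau_n)^{-1/2n}=\infty$.
\end{itemize}
Thus $S_j(F)$ may grow like $(j\log^2j)^j$, whereas well-behavedness forces it to decay faster than $8^{-j}$. Both thresholds are already sharp for finite groups.

The paper is organized as follows. Section \ref{sec1} contains the setting and the classical facts we use. In Subsection \ref{gen} we attach to $M$ a family of moment problems on $\NN_0^2$, whose variables count irreducible factors, and prove an identity linking these problems at different objects (Proposition \ref{key}). Only polynomial factors in $\omega$ are lost in this identity, and all later rearrangements of sums are justified by positivity. In Subsection \ref{stiel} we deduce a solution of I--III under the Stieltjes type condition (Theorem \ref{ThmS} and Corollary \ref{robust}). Section \ref{sec3} treats the criterion ``$v_F\geq0$'' (Theorem \ref{ThmQ}) and proves the two optimality statements (Theorems \ref{sharpE} and \ref{sharpU}). Three auxiliary lemmas are proved in the appendix.

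We close with the relation to earlier work. Localizing at a fixed quotient $F$ goes back to Sawin \cite{Sa}, who proved robust uniqueness for groups and modules with polynomially bounded moments. The reduction to semisimple epimorphisms and the induction along a chain of formations are from \cite{SW}. For abelian groups, Van Peski \cite{VP} gave another proof of the inversion formula. There $\omega$ is bounded on each level, and our conditions reduce to that of \cite{SW}. The gain concerns categories with unbounded $\omega$, such as non-abelian groups, rings and graphs. Our positivity conditions use the description of integer-valued measures by non-negative factorial powers, which Infusino and Kuna \cite[Section 2.4]{IK} combined with a Stieltjes condition to characterize moments of point processes. Uniqueness for point processes under such a condition is due to Lenard \cite{Le}. The integral in the first threshold is that of Carleson's uniqueness theorem in the disc \cite{Ca}. We need a one-sided version of that theorem, which we obtain from a theorem of Bang \cite{Ba} by passing from the disc to the line. A different passage of this kind was used by Sodin \cite{So} to count zeros.

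\section{Preliminaries}\label{sec1}

A \emph{quotient} of an object $G$ of a small category is an epimorphism $G\to F$, taken up to isomorphism of the target compatible with the maps from $G$. Quotients are ordered by factorization, with $G$ as largest element. The quotients of a quotient $H$ are the elements below $H$. An epimorphism $\pi:G\to F$ thus determines an interval $[F,G]$, and $\pi$ is \emph{simple} if this interval has two elements. An object with only one quotient is \emph{minimal}. A \emph{level} is the smallest set of isomorphism classes which contains a given finite set and all minimal objects, and is closed under taking quotients and joins of two quotients of a common object.

\begin{definition}[{\cite[Definition 1.3]{SW}}]\label{diamond}
A \emph{diamond category} is a small category such that
\begin{enumerate}
\item the quotients of each object form a finite modular lattice;
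\item all automorphism groups are finite;
\item for each level $\cL$ and $G\in\cL$, only finitely many elements of $\cL$ have a simple epimorphism to $G$;
\item there are at most countably many minimal objects up to isomorphism.
\end{enumerate}
\end{definition}

We fix a level $\cL$ of a diamond category and one object in each class of $\cL$. The set $\cL$ is countable and each $\Epi(G,F)$ is finite. Measures are always non-negative.

\begin{probl}[Moment problem on $\cL$]\label{prob}
Given real numbers $M=(M_G)_{G\in\cL}$, find a measure $\nu$ on $\cL$ with
$$\sum_{X\in\cL}|\Epi(X,G)|\,\nu(X)=M_G,\qquad\forall\,G\in\cL.$$
\end{probl}
In this case we say that $\nu$ \emph{realizes} $M$. For profinite objects see Remark \ref{pro}. We abbreviate
$$\ssum_{G\to F}:=\sum_{G\in\cL}\frac1{|\Aut G|}\sum_{\pi\in\Epi(G,F)}.$$
The group $\Aut G$ acts freely on the pairs of epimorphisms $X\to G\to F$. Hence, for fixed $X,F\in\cL$ and any function $\psi$ of such pairs which is invariant under isomorphisms of the middle object,
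\begin{equation}\label{swap}
\ssum_{G\to F}\ \sum_{\Epi(X,G)}\psi=\sum_{\Epi(X,F)}\ \sum_{G\in[F,X]}\psi .
\end{equation}

We use the following facts about a finite modular lattice and its M\"obius function $\mu$, see \cite{Bi} and \cite[Chapter 3]{St}.
\begin{enumerate}
\item[(L1)] An interval $[a,b]$ is complemented iff $b$ is a join of atoms of $[a,b]$, iff $a$ is a meet of coatoms of $[a,b]$. We then call it \emph{semisimple}. Subintervals of semisimple intervals are semisimple, and $\mu(a,b)=0$ unless $[a,b]$ is semisimple.
\item[(L2)] A semisimple interval is uniquely a product of irreducible \emph{factors}, and $\mu$ is multiplicative. Each factor is the subspace lattice of a projective geometry of some height $n\geq1$ and order $q\geq2$ (put $q=2$ if $n=1$). Its elements of given height are counted by the $q$-binomial coefficients. Its intervals of height $r\geq1$ are irreducible and have $\mu=(-1)^rq^{r(r-1)/2}$. Thus, if $0$ and $1$ denote the bottom and the top of a factor,
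\begin{equation}\label{five}
\sum_c|\mu(c,1)|=\prod_{i=0}^{n-1}(1+q^i)\leq5\,|\mu(0,1)|.
\end{equation}
\item[(L3)] (Weisner's theorem.) If $a\neq1$, then $\sum_{c:\,c\wedge a=0}\mu(c,1)=0$.
\end{enumerate}

Let $\soc(a)$ be the join of $a$ and all elements covering $a$, and let $\soc^i$ be the $i$-th iterate. For $a\leq b$ we denote by $\omega(a,b)$ the number of factors of $[a,\soc(a)\wedge b]$. It equals the number of non-zero coordinates of $\soc(a)\wedge b$ in the product decomposition of $[a,\soc(a)]$, and it vanishes only for $a=b$.

\begin{lemma}\label{socle}
For $a\leq b$, the $i$-th socle of $a$ computed in the lattice of elements below $b$ is $\soc^i(a)\wedge b$. Moreover, there is $N=N(\cL)$ such that $\soc^N(F)=X$ for every $X\in\cL$ and every quotient $F$ of $X$.
\end{lemma}
The proof is in Section \ref{app}.

We say that a measure $\rho$ on $[0,\infty)$ with finite moments $m_n$ satisfies the \emph{Stieltjes condition} if $\sum_nm_n^{-1/2n}=\infty$. Here and below $1/0=\infty$. No other measure on $[0,\infty)$ then has the same moments \cite{Sc}. The condition survives a shift $m_n\mapsto m_{n+k}$, because $\varepsilon^{1+k/n}\geq c_k\varepsilon$ for $\varepsilon\geq n^{-2}$. Consequently it passes to every measure bounded by a polynomial multiple of $\rho$.

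Write $(x)_k:=x(x-1)\cdots(x-k+1)$. The next lemma is a two-variable form of the criterion in \cite[Section 2.4]{IK}. We include a proof in Section \ref{app}.

\begin{lemma}\label{twodim}
Let $\Lambda$ be a linear functional on $\RR[x,y]$ with $\Lambda((x)_k(y)_l\,h^2)\geq0$ for all $k,l\in\NN_0$ and $h\in\RR[x,y]$. If $\sum_n\Lambda(x^n)^{-1/2n}=\sum_n\Lambda(y^n)^{-1/2n}=\infty$, then $\Lambda$ is integration against a measure on $\NN_0^2$.
\end{lemma}

\section{Realizability in terms of Riesz functionals}\label{sec2}

\subsection{Previous results}
For $F\in\cL$ and $j\in\NN_0$ set
\begin{equation}\label{Sj}
S_j(F):=\ssum_{G\to F,\ \omega(F,G)=j}|\mu(F,G)\,M_G|.
\end{equation}
Whenever $\sum_jS_j(F)<\infty$, the \emph{M\"obius series}
$$v_F:=\frac1{|\Aut F|}\ssum_{G\to F}\mu(F,G)\,M_G$$
is defined. In \cite{SW}, $Z(\pi)$ is the number of $H\in[F,G]$ with $H\vee(K_1\wedge K_2)=(H\vee K_1)\wedge(H\vee K_2)$ for all $K_1,K_2\in[F,G]$. In a projective geometry only $0$ and $1$ have this property: otherwise take two points $K_1,K_2$ outside $H$ on a line meeting $H$. So $Z(\pi)=2^{\omega(F,G)}$ if $\mu(F,G)\neq0$, and the main result of Sawin and Wood reads as follows.

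\begin{theorem}[{\cite[Theorem 1.6]{SW}}]\label{ThmSW}
Assume that $M$ is well-behaved, i.e. $\sum_j8^jS_j(F)<\infty$ for all $F\in\cL$. Then $M$ is realized if and only if all $v_F\geq0$. In this case $\nu(F)=v_F$ is the only solution. If the moments of measures $\nu_r$ tend to $M$, then $\nu_r(F)\to v_F$ for all $F$.
\end{theorem}

This theorem is not used below. We work with two weaker hypotheses.

\begin{definition}
Put $T_n(F):=\sum_{j\leq n}S_j(F)$ and $Q_n(F):=\sum_{j\geq0}(1+j)^nS_j(F)$. We say that $M$ fulfills (S), respectively (Q), if for every $F\in\cL$ the numbers involved are finite and
$$\text{(S)}\quad\sum_{n\geq1}\big(n^nT_n(F)\big)^{-\frac1{2n}}=\infty,\qquad\qquad
\text{(Q)}\quad\sum_{n\geq1}Q_n(F)^{-\frac1{2n}}=\infty.$$
\end{definition}

A well-behaved $M$ has $Q_n(F)=O(n!)$ and so fulfills (Q). Under (Q) the $T_n(F)$ are bounded, so (Q) implies (S).

\subsection{Generating series over a fixed object}\label{gen}
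In this subsection we only assume that all $S_j(F)$ are finite.

\begin{definition}
A \emph{formation over $F\in\cL$} is a class $\cU$ of epimorphisms $X\to F$ with $X\in\cL$, closed under isomorphisms over $F$, with the following property. For every epimorphism $X\to F$ with $X\in\cL$, the $H\in[F,X]$ such that $H\to F$ lies in $\cU$ form an interval $[F,X^\cU]$.
\end{definition}

Note that $H^\cU=H\wedge X^\cU$ for $H\in[F,X]$. The smallest formation over $F$ is the class $\cI_F$ of isomorphisms, and the largest is the class $\cL_F$ of all epimorphisms from objects of $\cL$.

Let $\cU\subseteq\cV$ be formations over $F$. For $K\to F$ in $\cV$ with $[F,K]$ semisimple, let $\beta$ be the number of factors of $[F,K]$ which lie entirely below $K^\cU$, and let $\alpha:=\omega(F,K)-\beta$. We define formal power series in $1-s$ and $1-t$ by
\begin{align*}
\Phi_{\cU,\cV}(s,t)&:=\ssum_{K\to F\text{ in }\cV}\mu(F,K)M_K\,(1-s)^\alpha(1-t)^\beta,\\
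\Phi_\cV(t)&:=\ssum_{K\to F\text{ in }\cV}\mu(F,K)M_K\,(1-t)^{\omega(F,K)}.
\end{align*}
The associated \emph{Riesz functionals} $\Lambda_{\cU,\cV}$ on $\RR[x,y]$ and $\Lambda_\cV$ on $\RR[x]$ are the linear maps determined by
$$\Phi_{\cU,\cV}(s,t)=\sum_{i,j}\Lambda_{\cU,\cV}\Big(\binom xi\binom yj\Big)(s-1)^i(t-1)^j,\qquad
\Phi_\cV(t)=\sum_j\Lambda_\cV\Big(\binom xj\Big)(t-1)^j.$$
Since $\Phi_{\cU,\cV}(1,t)=\Phi_\cU(t)$ and $\Phi_{\cU,\cV}(t,t)=\Phi_\cV(t)$, every polynomial $h$ in one variable satisfies
\begin{equation}\label{marg}
\Lambda_{\cU,\cV}(h(y))=\Lambda_\cU(h),\qquad\Lambda_{\cU,\cV}(h(x+y))=\Lambda_\cV(h).
\end{equation}
The coefficients of $x^n$ in the basis $\binom xi$, $i\leq n$, count surjections and so lie in $[0,n^n]$. Hence
\begin{equation}\label{growth}
|\Lambda_{\cU,\cV}(x^n)|,\ |\Lambda_{\cU,\cV}(y^n)|,\ |\Lambda_\cV(x^n)|\ \leq\ n^nT_n(F).
\end{equation}
By (L1), these functionals only depend on which simple epimorphisms belong to $\cU$ and $\cV$. So there are finitely many of them for each $F$.

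\begin{lemma}\label{nec}
Let $\nu$ realize $M$. Give each pair $(X,\pi)$ with $\pi\in\Epi(X,F)$ the mass $\nu(X)$. The image of this measure under
$$(x,y):=\big(\omega(F,X^\cV)-\omega(F,X^\cU),\ \omega(F,X^\cU)\big)\in\NN_0^2$$
represents $\Lambda_{\cU,\cV}$. In particular, $\Lambda_{\cL_F}$ is represented by a measure on $\NN_0$ with mass $|\Aut F|\,\nu(F)$ at $0$.
\end{lemma}
\begin{proof}
Fix $(X,\pi)$ and a factor of $[F,\soc(F)]$. Let $U\leq V$ be the coordinates of $X^\cU\wedge\soc(F)$ and $X^\cV\wedge\soc(F)$ in this factor. The expression
$$1+(1-t)\sum_{0\neq K\leq U}\mu(0,K)+(1-s)\sum_{K\leq V,\ K\not\leq U}\mu(0,K)$$
equals $1$ if $V=0$, equals $s$ if $U=0\neq V$, and equals $t$ if $U\neq0$. Multiplying over the factors gives
$$\sum_{K\in[F,X^\cV]}\mu(F,K)(1-s)^\alpha(1-t)^\beta=s^xt^y.$$
Take the coefficient of $(1-s)^i(1-t)^j$, sum over $\pi$ using \eqref{swap}, and integrate against $\nu$. The resulting sum is absolutely bounded by $S_{i+j}(F)$, so the first claim follows. The second holds because $\omega(F,X)=0$ exactly when $\pi$ is an isomorphism.
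\end{proof}

We now relate the series over different objects. Call $\cU\subseteq\cV$ a \emph{step} if $[X^\cU,X]$ is semisimple for all $X\to F$ in $\cV$. For a step, set
$$\cG_k:=\{\pi:G\to F\text{ in }\cV\ |\ G^\cU=F,\ \omega(F,G)=k\},\qquad\cG:=\bigcup_{k\geq0}\cG_k.$$
For $\pi:G\to F$ in $\cG_k$ the interval $[F,G]$ is semisimple. Let $\cV_\pi$ consist of the epimorphisms $X\to G$ whose composition with $\pi$ is in $\cV$. Let $\cO_\pi\subseteq\cV_\pi$ consist of those for which, in addition, $[F,X]$ is semisimple and $\omega(F,X)=k$. Both are formations over $G$. Indeed, $X^{\cV_\pi}=X^\cV$, and $X^{\cO_\pi}$ is obtained from $X^\cV\wedge\soc(F)$ by setting to zero the coordinates in which $G$ vanishes. Put $\Phi_\pi:=\Phi_{\cO_\pi,\cV_\pi}$.

\begin{prop}\label{key}
Let $\cU\subseteq\cV$ be a step over $F$ and $k\in\NN_0$. For $\pi\in\cG_k$ the series $\Phi_\pi$ has degree at most $k$ in its second variable, and
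\begin{equation}\label{keyeq}
\ssum_{\pi\in\cG_k}\Phi_\pi(t,0)=\frac1{k!}\big(\partial_s^k\Phi_{\cU,\cV}\big)(t,t).
\end{equation}
On the left, the absolute values of all terms contributing to $(1-t)^j$ add up to at most $5^k\binom{j+k}kS_{j+k}(F)$.
\end{prop}
\begin{proof}
Let $K\to G$ be in $\cV_\pi$ with $\mu(G,K)\neq0$. Both $[G,K]$ and $[K^\cU,K]$ are semisimple, and $G\wedge K^\cU=G^\cU=F$. So $F$ is a meet of coatoms of $[F,K]$, and this interval is semisimple by (L1).

Let $G_i$, $U_i$ and $K_i$ be the coordinates of $G$, $K^\cU$ and $K$ in the factors of $[F,K]$. The factors of $[G,K]$ are the intervals $[G_i,K_i]$ with $G_i\neq K_i$. Such a factor lies below $K^{\cO_\pi}$ exactly when $G_i\neq0$. Hence the exponents of $K\to G$ in $\Phi_\pi$ are $\omega(F,K)-k$ in the first variable and at most $k$ in the second. By \eqref{swap}, the left side of \eqref{keyeq} becomes
$$\ssum_{\substack{K\to F\text{ in }\cV\\ [F,K]\text{ semisimple}}}M_K\,(1-t)^{\omega(F,K)-k}\sum_{\substack{G\in[F,K]:\ G\wedge K^\cU=F\\ \omega(F,G)=k}}\mu(G,K).$$
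By \eqref{five}, the absolute values in the inner sum add up to at most $5^k\binom{\omega(F,K)}k|\mu(F,K)|$. This gives the stated bound and justifies the rearrangement.

To evaluate the inner sum, first choose the $k$ coordinates in which $G_i\neq0$. Each other coordinate contributes $\mu(0,K_i)$. By (L3), a chosen coordinate contributes
$$\sum_{G_i\neq0,\ G_i\wedge U_i=0}\mu(G_i,K_i)=\begin{cases}-\mu(0,K_i)&\text{if }U_i\neq K_i,\\0&\text{if }U_i=K_i.\end{cases}$$
There are $\alpha$ coordinates of the first kind, where $\alpha,\beta$ are the exponents of $K\to F$ in $\Phi_{\cU,\cV}$. So the inner sum is $(-1)^k\binom\alpha k\mu(F,K)$. As $\omega(F,K)=\alpha+\beta$, this proves \eqref{keyeq}.
\end{proof}

The next lemma reduces existence to a statement about single steps.

\begin{lemma}\label{chain}
Suppose that a real number $p(\cV)$ is attached to each formation $\cV$ over each $F\in\cL$, with $p(\cI_F)=M_F$ and $p(\cL_F)\geq0$. Suppose also that
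\begin{equation}\label{add}
p(\cU)=\ssum_{\pi\in\cG}p(\cV_\pi)
\end{equation}
for every step $\cU\subseteq\cV$ for which all the terms on the right are non-negative. Then $\nu(F):=p(\cL_F)/|\Aut F|$ realizes $M$.
\end{lemma}
\begin{proof}
Fix $E\in\cL$. Say that $\sigma:F\to E$ has \emph{length at most $i$} if $\soc^i(E)=F$ in the lattice of quotients of $F$. For such $\sigma$ let $\cW_{i,\sigma}$ consist of the $X\to F$ whose composition with $\sigma$ has length at most $i$. By Lemma \ref{socle} this is a formation over $F$ with $X^{\cW_{i,\sigma}}=\soc^i(E)$, and $\cW_{N,\sigma}=\cL_F$. Moreover, $\cW_{i,\sigma}\subseteq\cW_{i+1,\sigma}$ is a step, and $(\cW_{i+1,\sigma})_\pi=\cW_{i+1,\sigma\pi}$.

By downward induction from $i=N$, all $p(\cW_{i,\sigma})$ are non-negative and \eqref{add} holds for all these steps. Set
$$P_i:=\ssum_{\sigma:F\to E\text{ of length}\,\leq i}p(\cW_{i,\sigma}).$$
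Insert \eqref{add} and apply \eqref{swap}. An epimorphism $G\to E$ of length at most $i+1$ then occurs for exactly one $F\in[E,G]$, namely $F=\soc^i(E)$. Hence $P_i=P_{i+1}$, and
$$M_E=P_0=P_N=\sum_{G\in\cL}|\Epi(G,E)|\,\nu(G).\qedhere$$
\end{proof}

\subsection{The moment problem under a Stieltjes type condition}\label{stiel}

\begin{theorem}\label{ThmS}
Let $M$ fulfill (S). Then $M$ is realized by a measure $\nu$ on $\cL$ if and only if, for all $F\in\cL$ and all formations $\cU\subseteq\cV$ over $F$,
\begin{equation}\label{psd}
\Lambda_{\cU,\cV}\big((x)_k(y)_l\,h^2\big)\geq0,\qquad\forall\,k,l\in\NN_0,\ \forall\,h\in\RR[x,y].
\end{equation}
In this case $\nu$ is unique, and
\begin{equation}\label{formula}
\nu(F)=\frac1{|\Aut F|}\inf\big\{\Lambda_{\cL_F}(h^2)\ \big|\ h\in\RR[x],\ h(0)=1\big\}.
\end{equation}
\end{theorem}
\begin{proof}
\textbf{Necessity.} This follows from Lemma \ref{nec}, since $(x)_k(y)_l\geq0$ on $\NN_0^2$.

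\textbf{Sufficiency.} By \eqref{growth} and Lemma \ref{twodim}, each $\Lambda_{\cU,\cV}$ has a representing measure on $\NN_0^2$. By \eqref{marg} and \eqref{growth}, each $\Lambda_\cV$ has a unique representing measure $\rho_\cV$ on $\NN_0$, and $\rho_\cV$ satisfies the Stieltjes condition. Put $p(\cV):=\rho_\cV(\{0\})\geq0$. Since $\Phi_{\cI_F}$ is the constant $M_F$, we have $p(\cI_F)=M_F$. By Lemma \ref{chain} it remains to prove \eqref{add}.

Let $\cU\subseteq\cV$ be a step and let $\rho$ represent $\Lambda_{\cU,\cV}$. For $\pi\in\cG_k$ let $\rho_\pi$ represent $\Lambda_{\cO_\pi,\cV_\pi}$. The degree bound in Proposition \ref{key} gives $\int\binom y{k+1}d\rho_\pi=0$, so $y\leq k$ holds $\rho_\pi$-a.e. On this set $\sum_{j\leq k}(-1)^j\binom yj$ is the indicator of $\{y=0\}$. Therefore the coefficient of $(t-1)^i$ in $\Phi_\pi(t,0)$ is $\int_{\{y=0\}}\binom xi\,d\rho_\pi$.

Identity \eqref{keyeq} now says that the following two measures on $\NN_0$ have the same moments:
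$$n\mapsto\ssum_{\pi\in\cG_k}\rho_\pi(\{(n,0)\}),\qquad\qquad n\mapsto\int_{\{x+y-k=n\}}\binom xk\,d\rho.$$
The $m$-th moment of the second is at most the $(m+k)$-th moment of $\rho_\cV$. So it satisfies the Stieltjes condition, and the two measures coincide. Comparing their masses at $0$ and using \eqref{marg}, we get
$$\ssum_{\pi\in\cG_k}p(\cV_\pi)=\rho(\{(k,0)\}).$$
Summed over $k$, the right side gives $\rho(\{y=0\})=p(\cU)$. This is \eqref{add}.

\textbf{Uniqueness.} Let $\nu$ realize $M$ and let $\rho$ be the measure representing $\Lambda_{\cL_F}$ in Lemma \ref{nec}. Let $\tilde\rho$ be the symmetric measure on $\RR$ whose image under $a\mapsto a^2$ is $\rho$. By \eqref{growth} and Carleman's criterion, $\tilde\rho$ is determinate. Its mass at $0$ is therefore the infimum of $\int h^2d\tilde\rho$ over the polynomials with $h(0)=1$, see \cite[Section 2.5]{Ak}. Replacing $h$ by its even part does not increase the integral. This proves \eqref{formula}, and hence uniqueness.
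\end{proof}

\begin{corollary}\label{robust}
Let $M$ fulfill (S), and let $(\nu_r)_{r\in\NN}$ be measures on $\cL$ whose $G$-th moments tend to $M_G$ for every $G\in\cL$. Then \eqref{formula} realizes $M$, and $\nu_r(F)\to\nu(F)$ for all $F\in\cL$.
\end{corollary}
\begin{proof}
We have $\limsup_r\nu_r(F)\leq M_F$, so every subsequence has a pointwise convergent subsequence. By Theorem \ref{ThmS} it suffices to show that any such limit $\nu$ realizes $M$.

Fix $F$ and $\varepsilon>0$. Let $\hat\nu_r$ give the mass $\nu_r(X)$ to each pair $(X,\pi)$ with $\pi\in\Epi(X,F)$, and measure heights in $[F,X]$. By Definition \ref{diamond}(3), only finitely many pairs have height at most a given $h$. By \eqref{swap}, the $\hat\nu_r$-integral of the number of elements of $[F,X]$ of height at most $h$ is thus a finite combination of moments. It tends to some $C_h<\infty$.

Put $h_0:=0$ and $h_{i+1}:=h_i+d_i$, where $d_i>C_{h_i+1}/\varepsilon$ is an integer. Suppose that $\soc^i(F)$ has height at most $h_i$, while $\soc^{i+1}(F)$ has height greater than $h_{i+1}$. Then $\soc^i(F)$ has more than $d_i$ covers, all of height at most $h_i+1$. By Markov's inequality this event has $\hat\nu_r$-mass at most $\varepsilon$ for large $r$.

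Since $\soc^N(F)=X$, the finitely many pairs of height at most $h_N$ carry all but $N\varepsilon$ of the mass of $\hat\nu_r$. So the $F$-th moment of $\nu$ is at least $M_F-N\varepsilon$. By Fatou's lemma it is at most $M_F$.
\end{proof}

\begin{remark}\label{pro}
Suppose that the category has countably many isomorphism classes and that $M$ is given on all of them and fulfills (S) at each level. For $\cL\subseteq\cL'$, passing to the largest quotient in $\cL$ preserves the moments indexed by $\cL$. By uniqueness, solutions at different levels are compatible. The levels have a cofinal sequence, so Kolmogorov's extension theorem applies. Hence $M$ is realized on the pro-isomorphism classes of \cite{SW} (for groups, the small profinite groups) if and only if it is realized at each level, and the solution is unique.
\end{remark}

\section{Realizability in terms of M\"obius series}\label{sec3}

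\subsection{The moment problem under a quasi-analytic condition}
We now ask when \eqref{psd} can be replaced by one inequality per object. The analytic input is the following lemma, proved in Section \ref{app}.

\begin{lemma}\label{pring}
Let $a_j\in\RR$, let $Q_n:=\sum_j|a_j|(1+j)^n$ be finite for all $n$, and assume $\sum_nQ_n^{-1/2n}=\infty$. Put $f(s):=\sum_ja_j(1-s)^j$ for $s\in[0,1]$. If $c_k:=f^{(k)}(0)/k!\geq0$ for all $k\in\NN_0$, then $f(1)=\sum_kc_k$.
\end{lemma}

\begin{theorem}\label{ThmQ}
\begin{enumerate}
\item[(a)] If $\nu$ realizes $M$ and $\sum_jS_j(F)<\infty$ for all $F\in\cL$, then $\nu(F)=v_F$ for all $F$.
\item[(b)] Let $M$ fulfill (Q). Then $M$ is realized if and only if $v_F\geq0$ for all $F\in\cL$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The measure $\rho$ representing $\Lambda_{\cL_F}$ in Lemma \ref{nec} satisfies $\sum_j\int\binom xjd\rho\leq\sum_jS_j(F)<\infty$. Hence
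$$|\Aut F|\,\nu(F)=\rho(\{0\})=\sum_j(-1)^j\int\binom xjd\rho=\Phi_{\cL_F}(0)=|\Aut F|\,v_F.$$

(b) \textbf{Necessity} follows from (a).

\textbf{Sufficiency.} Under (Q) all the generating series and their derivatives converge absolutely for $s,t\in[0,1]$. Put $p(\cV):=\Phi_\cV(0)$. Then $p(\cI_F)=M_F$ and $p(\cL_F)=|\Aut F|\,v_F\geq0$.

Let $\cU\subseteq\cV$ be a step over $F$ with $p(\cV_\pi)\geq0$ for all $\pi\in\cG$. Write $f(s):=\Phi_{\cU,\cV}(s,0)=\sum_ja_j(1-s)^j$. Then $f(1)=p(\cU)$ and $\sum_j|a_j|(1+j)^n\leq Q_n(F)$. The bounds in Proposition \ref{key} add up over $j$ to at most $5^kQ_k(F)$. So we may put $t=0$ in \eqref{keyeq}, which gives
$$\frac{f^{(k)}(0)}{k!}=\ssum_{\pi\in\cG_k}\Phi_\pi(0,0)=\ssum_{\pi\in\cG_k}p(\cV_\pi)\geq0.$$
Lemma \ref{pring} yields \eqref{add}, and Lemma \ref{chain} concludes the proof.
\end{proof}

Together with Corollary \ref{robust}, this contains Theorem \ref{ThmSW}.

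\subsection{The moment problem on the powers of a simple group}
To prove optimality, let $A$ be a non-abelian finite simple group. The level it generates among finite groups is $\cL_A:=\{A^k\,|\,k\in\NN_0\}$. The quotients of $A^k$ form a Boolean lattice of height $k$, and $|\Epi(A^k,A^r)|=\binom kr|\Aut A^r|$. Put $m_k:=M_{A^k}/|\Aut A^k|$. Then $\nu$ realizes $M$ exactly when $m_r=\sum_k\binom kr\nu(A^k)$ for all $r$, and
\begin{equation}\label{simple}
S_j(A^r)=|\Aut A^r|\binom{r+j}r|m_{r+j}|,\qquad v_{A^r}=\sum_k(-1)^{k-r}\binom krm_k.
\end{equation}

Both counterexamples use the infinite products of Ingham \cite{In}. Let $(\varepsilon_n)_{n\geq1}$ be positive and non-increasing with finite sum $\varepsilon$, and set
$$P(u):=\prod_{n\geq1}\frac{\sin\varepsilon_nu}{\varepsilon_nu},\qquad\varphi(u):=\cos(4\varepsilon u)\,P(u)^3.$$
We have $|P(u)|\leq\min\{1,(\varepsilon_n|u|)^{-n}\}$ for all $n$. So $P$ decays faster than any power, and
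\begin{equation}\label{phi}
|\varphi(u)|\leq|P(u)|\min\{1,(\varepsilon_n|u|)^{-2n}\},\qquad\forall\,n\geq1.
\end{equation}
The Fourier transform of $P^3$ is supported in $[-3\varepsilon,3\varepsilon]$. Hence that of $\varphi$ vanishes near $0$, and all moments of $\varphi$ are zero. Define
$$c_k:=\int_\RR e^{-u^2}\frac{u^{2k}}{k!}\,\varphi(u)\,du,\qquad d_k:=\int_\RR e^{-u^2}\frac{u^{2k}}{k!}\,|\varphi(u)|\,du.$$
Then $d_k>0$, $|c_k|\leq d_k$, and for all $r\in\NN_0$
\begin{equation}\label{cd}
\sum_k\binom krc_k=0,\qquad\sum_k\binom krd_k=\frac1{r!}\int_\RR u^{2r}|\varphi(u)|\,du.
\end{equation}
Not all $c_k$ vanish. Otherwise the even function $e^{-u^2}\varphi(u)\not\equiv0$ would have only zero moments, although its Fourier transform is entire.

\begin{theorem}\label{sharpE}
Let $w:[1,\infty)\to[1,\infty)$ be non-decreasing, with $u\mapsto\log w(e^u)$ convex. Consider the condition
\begin{equation}\label{wcond}
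\sum_jw(1+j)\,S_j(F)<\infty,\qquad\forall\,F\in\cL.
\end{equation}
\begin{enumerate}
\item[(a)] If $\int_1^\infty t^{-3/2}\log w(t)\,dt=\infty$, then \eqref{wcond} implies (Q). So all conclusions of Theorem \ref{ThmSW} hold under \eqref{wcond}.
\item[(b)] If the integral is finite, there are positive numbers $M_G$, $G\in\cL_A$, which satisfy \eqref{wcond} and have all $v_F>0$, but are not realized by any measure.
\end{enumerate}
In particular, for $\gamma\geq0$ the factor $Z(\pi)^3$ can be replaced by $\exp((\log Z(\pi))^\gamma)$ if and only if $\gamma\geq1/2$, and it cannot be omitted.
\end{theorem}
\begin{proof}
(a) Let $\psi(u):=\log w(e^u)$ and let $\psi'$ be its right derivative. By Tonelli's theorem the assumption gives $\int_0^\infty\psi'(u)e^{-u/2}du=\infty$. So $u_n:=\inf\{u\geq0\,|\,\psi'(u)\geq n\}$ is finite. The concave function $nu-\psi(u)$ is maximal at $u_n$, whence $t^n\leq e^{nu_n}w(t)$ for $t\geq1$. Thus $Q_n(F)\leq C_Fe^{nu_n}$, and (Q) follows from
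$$\sum_{n\geq1}e^{-u_n/2}=\frac12\int_0^\infty\lfloor\psi'(u)\rfloor e^{-u/2}\,du=\infty.$$

(b) By monotonicity, $\log w(t)=O(\sqrt t)$. The non-decreasing function $\theta(u):=\log w(1+10u^2)$, $u\geq0$, satisfies $\int_1^\infty\theta(u)u^{-2}du<\infty$. Let $(\varepsilon_n)$ list the numbers $e\,2^{-i}$, $i\geq0$, the $i$-th being repeated $1+\lceil\theta(2^{i+1})\rceil$ times. This sequence is summable. For $2^i\leq|u|\leq2^{i+1}$ apply \eqref{phi} with the last $n$ such that $\varepsilon_n=e\,2^{-i}$. This gives
$$|\varphi(u)|\leq|P(u)|\,e^{-\theta(|u|)},\qquad|u|\geq1.$$
Let $Y$ be a Poisson variable with mean $u^2$. We have $Y^rw(1+Y)\leq C_re^Y$ and $\EE[e^Y;Y>10u^2]\leq e^{-10u^2}\EE\,e^{2Y}\leq1$. Hence $\EE[Y^rw(1+Y)]\leq(10u^2)^re^{\theta(|u|)}+C_r$. Integrating against $|\varphi|$, we obtain $\sum_kk^rw(1+k)\,d_k<\infty$ for every $r$.

Now define $M$ by
$$m_k:=d_k+\tfrac12(-1)^kc_k>0.$$
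By \eqref{simple}, condition \eqref{wcond} holds. By \eqref{cd}, the $c_k$ do not contribute to the M\"obius series, so
$$v_{A^r}=\sum_k(-1)^{k-r}\binom krd_k=\int_\RR e^{-2u^2}\frac{u^{2r}}{r!}\,|\varphi(u)|\,du>0.$$
By Theorem \ref{ThmQ}(a), the only measure that could realize $M$ is $v$. However, $\sum_r\binom rkv_{A^r}=d_k$, which differs from $m_k$ whenever $c_k\neq0$.
\end{proof}

If we set $M_G:=0$ for all other finite groups, the family in (b) satisfies \eqref{wcond} and $v_F\geq0$ at every level, because a level contains either all powers of $A$ or only the trivial one. So the existence criterion for random profinite groups in \cite[Theorem 1.2]{SW} also fails without the factor.

\begin{theorem}\label{sharpU}
Let $\tau_n\geq1$, with $\tau_n^{1/n}$ non-decreasing. Consider the condition
\begin{equation}\label{tcond}
\sup_{n\geq1}T_n(F)/\tau_n<\infty,\qquad\forall\,F\in\cL.
\end{equation}
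\begin{enumerate}
\item[(a)] If $\sum_n(n^n\tau_n)^{-1/2n}=\infty$, then \eqref{tcond} implies (S), and hence uniqueness and robustness.
\item[(b)] If the series converges, there are two distinct probability measures on $\cL_A$ with the same moments, and these moments satisfy \eqref{tcond}.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is immediate. For (b) take $\varepsilon_n:=3(n^n\tau_n)^{-1/2n}$ and $\nu_\pm(A^k):=(d_k\pm c_k)/\sum_ld_l$. By \eqref{cd} these are distinct probability measures with the same moments. By \eqref{simple}, \eqref{cd} and \eqref{phi}, for $j\geq1$,
$$S_j(A^r)=\frac{C_r}{j!}\int_\RR u^{2r+2j}|\varphi(u)|\,du\leq C_r'\,\frac{\varepsilon_j^{-2j}}{j!}\leq C_r'\Big(\frac e9\Big)^j\tau_j.$$
Since $(\tau_j)$ is non-decreasing, \eqref{tcond} follows.
\end{proof}

For instance, $\tau_n=(n\log^a(n+2))^n$ with $a\geq0$ guarantees uniqueness if and only if $a\leq2$. The finiteness of the $S_j(F)$, which is part of (S), cannot be dropped either: the two Poonen--Rains distributions on $\mathbb F_p$-vector spaces have equal moments \cite[Section 2.2]{W22}, and for them $S_j=0$ for $j\geq2$, while $S_1(0)$ is a divergent series with bounded terms.

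\begin{example}
Let $\nu(A^k)=(1-\vartheta)\vartheta^k$ with $0<\vartheta<1$, so that $m_k=(\vartheta/(1-\vartheta))^k$. These moments are well-behaved only for $\vartheta<1/9$. They fulfill (Q) for $\vartheta<1/2$, and the M\"obius series diverge for $\vartheta\geq1/2$. Condition (S) holds for all $\vartheta$. It even holds for $\nu(A^k)$ proportional to $e^{-\sqrt k}$, where $T_n(F)\leq(C_Fn)^n$.
\end{example}

\section{Appendix: proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{socle}]
By (L1), an interval $[a,c]$ is semisimple iff $c\leq\soc(a)$. In this case $[a\wedge b,c\wedge b]$ and $[a\vee b,c\vee b]$ are semisimple for every $b$, since by modularity they are isomorphic to subintervals of $[a,c]$. It follows that $\soc$ is monotone and that $\soc(a)\wedge b=\soc(a\wedge b)\wedge b$ for all $a,b$. For $a\leq b$, the socle of $a$ computed below $b$ is $\soc(a)\wedge b$. Induction on $i$ gives the first claim.

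Choose $N$ such that $\soc^N(0)=X$ for the finitely many generators $X$ of $\cL$, where $0$ is the smallest quotient. Minimal objects have this property too. By the first claim, a quotient $H$ of any object has it iff $H\leq\soc^N(0)$. The property is therefore preserved by quotients and joins, and holds on $\cL$. By monotonicity, $\soc^N(F)=X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twodim}]
Define $\tilde\Lambda$ on $\RR[a,b]$ by $\tilde\Lambda(a^{2i}b^{2j}):=\Lambda(x^iy^j)$ and by $0$ on all other monomials. Write $h=h_0+ah_1+bh_2+abh_3$, where the $h_i$ are polynomials in $x=a^2$ and $y=b^2$. Then
$$\tilde\Lambda(h^2)=\Lambda(h_0^2+xh_1^2+yh_2^2+xyh_3^2)\geq0.$$
By Nussbaum's theorem \cite{Nu} (see also \cite[Chapter 14]{Sc}), a functional which is non-negative on squares and satisfies Carleman's condition in each variable has a representing measure. This applies to $\tilde\Lambda$. The image of that measure under $(a,b)\mapsto(a^2,b^2)$ represents $\Lambda$ on $[0,\infty)^2$.

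Let $\rho_1$ be its first marginal, and fix $k$. As $x\,(x)_k=(x)_{k+1}+k(x)_k$, the functional $g\mapsto\Lambda((x)_k\,g(x))$ is non-negative on all $h^2$ and $xh^2$. By Stieltjes' theorem it is represented by a measure $\sigma$ on $[0,\infty)$. Taking positive and negative parts, we see that $((x)_k)_+\,\rho_1$ and $\sigma+((x)_k)_-\,\rho_1$ have the same moments. The first measure satisfies the Stieltjes condition, so the two are equal. Hence $(x)_k\geq0$ holds $\rho_1$-a.e. for every $k$. Since $(x)_{j+2}<0$ on $(j,j+1)$, the measure $\rho_1$ is concentrated on $\NN_0$. The same argument applies to $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pring}]
We may assume $Q_0=1$. Note that $c_k=(-1)^k\sum_j\binom jka_j$. Let $L_j(t)=\sum_k\binom jk(-t)^k/k!$ be the Laguerre polynomials. For $t\geq0$ they satisfy (see \cite{Sz})
\begin{equation}\label{lag}
L_j(t)=\frac{e^t}{j!}\int_0^\infty e^{-z}z^jJ_0(2\sqrt{tz})\,dz,\qquad|L_j(t)|\leq e^{t/2},\qquad\int_0^\infty e^{-t}L_j(t)\,dt=\delta_{j0}.
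\end{equation}
Set $g(u):=\sum_ja_jL_j(u^2)$ and fix $b>0$.

\emph{Step 1: $g$ is quasi-analytic on $[0,b]$.} Let $\xi$ be standard normal, let $\gamma_j$ have density $e^{-z}z^j/j!$, and let $\eta$ be uniform on $[0,\pi]$, all independent. The first formula in \eqref{lag} says that
$$L_j(u^2)=\EE\,e^{u\zeta_j},\qquad\zeta_j:=\sqrt2\,\xi+2\mathrm i\sqrt{\gamma_j}\cos\eta.$$
Define
$$D_n:=\sum_j|a_j|\,\EE\big[(1+|\zeta_j|)^ne^{\sqrt2\,b|\xi|}\big].$$
Since $\EE\,\gamma_j^n\leq(j+n)^n$, we have $D_{2n}\leq C^n(Q_n+n^n)$ for $n\geq1$, with $C=C(b)$. So the series for $g$ can be differentiated termwise, and $|g^{(n)}|\leq D_n$ on $[0,b]$. In particular $g^{(2k)}(0)=(2k)!\,c_k/k!\geq0$, and the odd derivatives vanish at $0$.

The sequence $\min\{Q_n^{-1/2n},n^{-1/2}\}$ is non-increasing. If it were summable it would be $o(1/n)$, hence eventually equal to $Q_n^{-1/2n}$, against the assumption. Therefore $\sum_nD_n^{-1/n}=\infty$. The ratios $r_n:=D_n/D_{n-1}$ are non-decreasing by the Cauchy--Schwarz inequality, and $\sum_n1/r_n=\infty$ by Carleman's inequality.

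\emph{Step 2: all derivatives of $g$ are non-negative on $[0,b]$.} This is Bang's theorem \cite{Ba}, whose short proof we recall. Let
$$B(u):=\sup_{n\geq0}\frac{\max\{-g^{(n)}(u),0\}}{e^nD_n}.$$
Suppose that $B(u)\leq e^{-q}$ for an integer $q\geq1$, and let $0\leq h\leq1/(er_q)$ with $u+h\leq b$. For $n<q$, Taylor's formula with remainder $g^{(q)}$ gives
$$-g^{(n)}(u+h)\leq\sum_{i=0}^{q-n}e^{n+i-q}D_{n+i}\frac{h^i}{i!}\leq e^{n-q}D_n\exp(er_qh)\leq e^{n-q+1}D_n.$$
The terms of $B$ with $n\geq q$ never exceed $e^{-q}$. Thus $B(u+h)\leq e^{-(q-1)}$. Start from $B(0)=0\leq e^{-m}$ and iterate. We get $B(u)\leq e^{-q}$ for all $u\in[0,b]$ with $u\leq\sum_{q<i\leq m}1/(er_i)$. Letting $m\to\infty$ and then $q\to\infty$ shows that $B=0$ on $[0,b]$.

\emph{Step 3: conclusion.} As $b$ was arbitrary, $g$ is absolutely monotone on $[0,\infty)$. By Bernstein's theorem it equals its Taylor series at $0$ there, that is, $\sum_ja_jL_j(t)=\sum_kc_kt^k/k!$ for $t\geq0$. Integrate against $e^{-t}dt$, using \eqref{lag} on the left and monotone convergence on the right. This gives $f(1)=a_0=\sum_kc_k$.
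\end{proof}

\end{document}
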